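# Uniform Inference for Causal Functions with Multiway Clustered Data and Arbitrary Within-Cluster Spillovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiway cluster-robust inference is meant to permit any dependence within clusters, but its theory rests on independence between units that share no cluster. When treatments or shocks spill over within rows and within columns, every pair of observations can be dependent, and the usual standard errors fail. This paper develops uniform inference for causal functions under unrestricted within-cluster spillovers, for any number of clustering dimensions and any pattern of cells, without exchangeability. The remedy is to add standard errors: with two dimensions, $se_1+se_2+se_{12}$ replaces $(se_1^2+se_2^2-se_{12}^2)^{1/2}$. We prove a high-dimensional central limit theorem and consistency of these standard errors under one spectral condition, which does not require non-degeneracy. A sieve score bootstrap then gives valid uniform confidence bands, also with cross-fitted nuisance parameters. The rule is optimal, including its constant: at Gaussian random effects models, no band that is robust to spillovers can be asymptotically shorter.

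## 1 Introduction

The reasons for clustering are often reasons to expect spillovers. A price cut affects the other products in a market and the same product in other markets. A trade shock to one occupation in one region affects other occupations there and the same occupation elsewhere. One-way cluster-robust inference permits such effects, since it leaves each cluster unrestricted. The multiway method of Cameron, Gelbach and Miller (2011) is commonly understood to do the same in several dimensions.

It does not. Let $\zeta_{ij}$ be iid with mean zero and unit variance on an $N\times M$ array, and let each observation respond to its row and column averages:
$$\psi_{ij}=\tau+\bar\zeta_{i\cdot}+\bar\zeta_{\cdot j}.\tag{1.1}$$
The sample mean has standard deviation $2/\sqrt{NM}$, while the two-way standard error is asymptotically $\sqrt2/\sqrt{NM}$. A nominal 95% interval therefore has coverage near 83%. The cause is that $\zeta_{ij'}$ reaches both $(i,j)$ and $(i',j')$. No two observations are independent.

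Liu, Liu and Sasaki (2024) construct uniform confidence bands (UCBs) for causal functions under multiway clustering. They assume separate exchangeability, independence of units that share no cluster, non-degeneracy and no interference. The same independence underlies Davezies et al. (2021, 2025), Menzel (2021), Chiang et al. (2022, 2023), Yap (2025) and Chen and Chiang (2026). Hounyo and Lin (2026) allow serial and spatial dependence among the cluster effects, which is a different channel. For two-sided experiments, Masoero et al. (2026) and Tian et al. (2026) allow interference, but randomize whole rows and columns, so that each outcome depends on just two assignments. For general interference, Sävje et al. (2021) establish consistency, while central limit theorems (CLTs) rely on sparse, decaying or anonymous interference (Chin, 2018; Leung, 2022; Li and Wager, 2022).

We let each observation be an arbitrary function of every treatment and shock in its clusters, and obtain four results.

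1. The standard deviation of a sum of scores is at most the sum of the population standard errors clustered on each dimension and each intersection of dimensions (Theorem 4.1).
2. A high-dimensional CLT holds, and these standard errors are consistent, whenever the cluster-by-cluster matrix of scores has small operator norm (Theorems 4.2 and 4.3). The dependence on dimension is logarithmic.
3. A modified sieve score bootstrap gives valid UCBs (Theorem 5.1), and multiway cross-fitting remains valid (Lemma 4.2). The original bootstrap remains valid if spillovers do not interact with a unit's own treatment.
4. The width of the new band is asymptotically optimal, with the exact constant, at Gaussian random effects models (Theorem 6.1).

Our observations form a read-$k$ family, for which Gavinsky et al. (2015) prove tail bounds. Adding standard errors is a familiar response to unknown correlations between estimators (Cocci and Plagborg-Møller, 2025; Tian et al., 2026). Here the estimator is not a sum of separate row and column statistics, so the bound needs a different argument. The main device is to apply inclusion–exclusion to martingale differences. This makes the quadratic variation of the estimator differentially subordinate to a vector that noncommutative martingale inequalities can control.

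### 1.1 Structure and Notations

**Structure:** Section 2 describes the model and Section 3 the estimator. Section 4 gives the limit theory, Section 5 the bands and Section 6 their optimality. Section 7 concludes. Appendix A contains the proofs.

**Notations:** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|_\infty$ for the largest absolute entry. For random $H$, $\|H\|_q=(\mathbb E\|H\|^q)^{1/q}$. The symbol $\preceq$ is the positive semidefinite order. Constants $C$ depend only on the number $K$ of clustering dimensions and on quantities declared fixed. Everything else may vary with the sample size $n$, so the results are uniform over classes on which their conditions hold uniformly. The level $\alpha\in(0,1)$ is fixed, and $z$ is the standard normal $1-\alpha/2$ quantile.

## 2 The Model Setup and Sampling Framework

Units $v\in[n]$ have data $Z_v$. The clusters in dimension $k\in[K]$ form a partition $\mathcal C_k$ of $[n]$. The partitions are arbitrary, so cells may be empty or of unequal size. Two units are *linked* if they share a cluster.

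Let $\mathcal E$ be the set of nonempty subsets of $[K]$, and put $J=2^K-1$. For $e\in\mathcal E$, let $\mathcal C_e$ be the common refinement of the $\mathcal C_k$, $k\in e$. Let $\mathcal C$ be the disjoint union of the $\mathcal C_e$. The membership vector of unit $v$ is $\iota_v=(1\{v\in c\})_{c\in\mathcal C}$.

**Assumption 2.1 (Within-Cluster Spillovers):** There are independent random elements $U_1,\dots,U_T$, called shocks. For each $k$, shock $t$ is assigned a nonrandom set $c_k(t)\in\mathcal C_k\cup\{\emptyset\}$. Each $Z_v$ is a measurable function of those $U_t$ for which $v\in\mathcal N_t:=c_1(t)\cup\dots\cup c_K(t)$.

We call any family indexed by $v$ with this property *local*. The functions are unknown, may differ across units, and need not be smooth or symmetric. Merging shocks with the same assignment, we may take $T\le(n+1)^K$.

### 2.1 Example I: Exchangeable Arrays

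A dissociated, separately exchangeable array has the representation $Z_{ij}=g(U_{(i,0)},U_{(0,j)},U_{(i,j)})$. Assign these shocks to row $i$, to column $j$, and to both. Then Assumption 2.1 holds, so it includes the sampling framework of Liu et al. (2024).

### 2.2 Example II: the CATE under Interference

Condition on covariates $W_v$, with a subvector $X_v\in\mathcal X$ of interest. Each binary treatment $D_v$ is a shock assigned to all $K$ clusters of $v$, with $\mathbb P(D_v=1)=\pi_0(W_v)$. The outcome $Y_v=Y_v(D_v,D_{-v})$ is any function of the treatments of linked units and of the other shocks that reach $v$. The expected direct effect is
$$\tau_v=\mathbb E[Y_v(1,D_{-v})-Y_v(0,D_{-v})].$$
For $\eta=(\pi,\mu)$, the doubly robust signal is
$$\psi(Z_v;\eta)=\mu(1,W_v)-\mu(0,W_v)+\frac{D_v\{Y_v-\mu(1,W_v)\}}{\pi(W_v)}-\frac{(1-D_v)\{Y_v-\mu(0,W_v)\}}{1-\pi(W_v)}.$$
For $\eta_0=(\pi_0,\mu_0)$ with any nonrandom $\mu_0$, the variable $\psi_v=\psi(Z_v;\eta_0)$ has mean $\tau_v$. Given a sieve basis $p(\cdot)$, the target is
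$$\tau_n(x)=\sum_vw_v(x)\tau_v,\qquad w_v(x)=p(x)'\Big(\sum_up(X_u)p(X_u)'\Big)^{-1}p(X_v).$$
This is the sieve version of the conditional average treatment effect (CATE). The basis $p\equiv1$ gives the expected average effect of Sävje et al. (2021).

## 3 Estimation

We use the multiway cross-fitting of Chiang et al. (2022). Split each $\mathcal C_k$ into a fixed number of groups. A fold consists of the units with a given group in every dimension. Its training sample consists of the units whose group differs in every dimension. Thus no training unit is linked to a unit of the fold. The split and any randomness in the learners are held fixed.

Let $\hat\psi_v$ be the signal evaluated at the nuisance estimate for the fold of $v$. Define
$$\hat\tau(x)=\sum_vw_v(x)\hat\psi_v,\qquad \hat R_c(x)=\sum_{v\in c}w_v(x)\{\hat\psi_v-\hat\tau(X_v)\}.$$
The standard error clustered on $\mathcal C_e$ is $\hat\sigma_e(x)=\{\sum_{c\in\mathcal C_e}\hat R_c(x)^2\}^{1/2}$. The conventional multiway variance is $\sum_e(-1)^{|e|+1}\hat\sigma_e^2(x)$. We use instead the standard error
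$$\hat s(x)=\sum_{e\in\mathcal E}\hat\sigma_e(x)+b(x).\tag{3.1}$$
Here $b(x)\ge0$ is an optional nonrandom floor. The default is $b=0$; Discussion 5.2 explains the use of a positive value.

## 4 Uniform Limit Theory

Let $\mathcal X_n\subset\mathcal X$ be a finite grid, and put $L=2+\log(n|\mathcal X_n|)$. For $x\in\mathcal X_n$, let $f_v(x)$ be square-integrable local scores whose sum has mean zero. Individual scores need not be centered. In Example II,
$$f_v(x)=w_v(x)\{\psi_v-\tau_n(X_v)\}.$$
In Example I, the target is $\tau_n(x)=\mathbb E[\psi_v\mid X_v=x]$, and the Gram matrix in $w_v$ is replaced by its expectation when forming $f_v$. Define
$$F(x)=\sum_vf_v(x),\qquad R(x)=\sum_vf_v(x)\iota_v,\qquad A(x)=\sum_v\{f_v(x)-\mathbb Ef_v(x)\}\iota_v\iota_v'.$$
The entry $A_{cc'}(x)$ is the centered sum of scores over $c\cap c'$.

Let $\Sigma$ be the covariance matrix of $F=(F(x))_{x\in\mathcal X_n}$, and let $G\sim\mathcal N(0,\Sigma)$. Put
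$$\Sigma_e(x,x')=\sum_{c\in\mathcal C_e}\mathbb E[R_c(x)R_c(x')],\qquad \sigma_e^2(x)=\Sigma_e(x,x),\qquad s(x)=\sum_e\sigma_e(x)+b(x),$$
and assume $s(x)>0$. Finally, let $\Theta=\{\theta\in(0,\infty)^{\mathcal E}:\sum_e1/\theta_e=1\}$.

**Theorem 4.1 (Standard Errors Add):** Under Assumption 2.1,
$$\{\operatorname{Var}F(x)\}^{1/2}\le\sum_{e\in\mathcal E}\sigma_e(x),\qquad\text{and}\qquad \Sigma\preceq\sum_{e\in\mathcal E}\theta_e\Sigma_e\quad\text{for every }\theta\in\Theta.$$

The remaining results depend on the single quantity
$$\delta=\max_{x\in\mathcal X_n}\frac{\|A(x)\|_{2L}}{s(x)}.$$
For a rectangle $\mathcal R\subset\mathbb R^{\mathcal X_n}$, let $\mathcal R^\epsilon$ be obtained by moving both faces in coordinate $x$ outward by $\epsilon s(x)$.

**Theorem 4.2 (High-Dimensional CLT):** Under Assumption 2.1, for every rectangle $\mathcal R$ and every $\epsilon\in(0,1]$,
$$\mathbb P(F\in\mathcal R)\le\mathbb P(G\in\mathcal R^\epsilon)+C(L^9\delta/\epsilon^3+1/n).$$
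The same holds with $F$ and $G$ exchanged. If also $\operatorname{Var}F(x)\ge\kappa^2s^2(x)$ for all $x\in\mathcal X_n$ and a fixed $\kappa>0$, then
$$\sup_{\mathcal R}|\mathbb P(F\in\mathcal R)-\mathbb P(G\in\mathcal R)|\le C(L^3\delta^{1/4}+1/n).$$

**Theorem 4.3 (Consistency of the Clustered Covariances):** Suppose that Assumption 2.1 holds and $L\delta\le1$. With probability at least $1-1/n$, for all $e\in\mathcal E$ and $x,x'\in\mathcal X_n$,
$$\Big|\sum_{c\in\mathcal C_e}R_c(x)R_c(x')-\Sigma_e(x,x')\Big|\le CL\delta\,s(x)s(x').$$

Inference uses two further conditions. The first is analogous to the eigenvalue condition for quadratic forms of de Jong (1987). The second controls the first step and the discretization.

**Assumption 4.1 (Spectral Condition):** $L^{12}\delta\to0$.

**Assumption 4.2 (Linearization):** Each $x\in\mathcal X$ is matched to a grid point $\bar x$, with $\bar x=x$ on the grid and $b(x)=b(\bar x)$, such that
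$$\sup_{x\in\mathcal X}\frac{|\hat\tau(x)-\tau_n(x)-F(\bar x)|+\|\hat R(x)-R(\bar x)\|}{s(\bar x)}=o_p(L^{-5}).$$

Assumption 4.2 is unaffected if $\tau_n$ is replaced by a function within $o(L^{-5})s(\bar x)$ of it. Undersmoothing therefore extends the bands to an underlying CATE function.

**Discussion 4.1:** The CLT can fail when $\delta$ is merely bounded. Take an $N\times N$ array with $\pi_0=1/2$, $\mu_0=0$ and $p\equiv1$. Let $\mathsf a_i$ be the product of $2D_{ij}-1$ over $j$ with $i+j$ even. Let $\mathsf b_j$ be the product over $i$ with $i+j$ odd. The outcome $Y_{ij}=(2D_{ij}-1)\mathsf a_i\mathsf b_j/2$ does not depend on $D_{ij}$, and $\psi_{ij}=\mathsf a_i\mathsf b_j$. Here $1/3\le\delta\le1$, and $NF$ converges to a product of independent normals. Interference alone thus produces the non-Gaussian limit of Menzel (2021).

### 4.1 Low-Level Sufficient Conditions for the Case of the CATE

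Put $\ell_1(x)=\sum_v|w_v(x)|$. Let $\ell_2(x)$ and $\ell_\infty(x)$ be the Euclidean norm and the largest entry of $\sum_v|w_v(x)|\iota_v$. Thus $\ell_\infty(x)$ is the largest total weight of a cluster.

**Lemma 4.1 (Spectral Condition):** In Example II, suppose that $\psi_v-\tau_v=\zeta_v+\tilde\zeta_v$. Let the $\zeta_v$ be independent, centered and bounded by $\bar\zeta\ge0$, and put $\rho=\|\max_v|\tilde\zeta_v|\|_{2L}$. Then
$$\|A(x)\|_{2L}\le C\rho\,\ell_\infty(x)+C\bar\zeta\Big\{L\max_{c\in\mathcal C}\sum_{v\in c}w_v^2(x)\Big\}^{1/2}.$$

For illustration, take $p\equiv1$, bounded signals and largest cluster size $m$.

- In the non-degenerate case $s\gtrsim\sqrt{m/n}$, we have $\delta\lesssim\sqrt{m/n}$, whatever the spillovers.
- If only $s\gtrsim n^{-1/2}$, we have $\delta\lesssim m/\sqrt n$, whatever the spillovers. This covers sparse designs.
- In a full $N\times N$ array with $s\gtrsim1/N$ and spillovers of size $\rho$, we have $\delta\lesssim\rho+\sqrt{L/N}$. This covers degenerate cases such as Lipschitz responses to the treated shares of the row and column.

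Under interference, cross-fitting does not make the training and evaluation samples independent. It still works, because each sample is independent of the *treatments* in the other.

**Lemma 4.2 (Multiway Cross-Fitting):** In Example II, suppose that Assumption 4.1 and the following conditions hold.

(i) $|Y_v|$, $|\mu_0|$ and $|\hat\mu|$ are bounded by a fixed constant. Both $\pi_0$ and $\hat\pi$ lie in a fixed compact subset of $(0,1)$. The estimate $\hat\pi$ uses only training treatments and covariates.

(ii) With probability tending to one, $|\hat\mu-\mu_0|\le r_\mu$ and $|\hat\pi-\pi_0|\le r_\pi$ at all sample covariates, where $r_\mu,r_\pi$ are nonrandom.

(iii) Either $r_\pi=0$, or $\mu_0(l,W_v)=\mathbb EY_v(l,D_{-v})$ for $l=0,1$ and all $v$.

(iv) With $\bar s=\max_{\mathcal X_n}s$ and $\bar\ell=1+\sup_{\mathcal X}\ell_1$,
$$\max_{x\in\mathcal X_n}\frac{r_\mu\|w(x)\|+(r_\pi+\bar s)\ell_2(x)+r_\mu r_\pi\ell_1(x)}{s(x)}+\sup_{x\in\mathcal X}\frac{\bar\ell\sum_v|w_v(x)-w_v(\bar x)|}{s(\bar x)}=o(L^{-6}).$$

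Then Assumption 4.2 holds.

For the average effect in a non-degenerate $N\times N$ array, (iv) requires $r_\pi\to0$ and $\sqrt N r_\mu r_\pi\to0$, up to logarithms. This is the usual product rate without interference.

## 5 Uniform Inference Based on Sieve Score Bootstrap

Liu et al. (2024) adapt the sieve score bootstrap of Chen and Christensen (2018) by giving independent multipliers to the row sums and column sums of scores. This treats the two sources of variation as uncorrelated, which fails in (1.1). We include every intersection and reweight as Theorem 4.1 suggests.

Let $\{\xi_c\}_{c\in\mathcal C}$ be iid standard normal and independent of the data. Define
$$G^*_\theta(x)=\sum_{e\in\mathcal E}\sqrt{\theta_e}\sum_{c\in\mathcal C_e}\xi_c\hat R_c(x).$$
Let $cv(\theta)$ be the conditional $1-\alpha$ quantile of $\max_{x\in\mathcal X_n}|G^*_\theta(x)|/\hat s(x)$. The band is
$$\hat\tau(x)\pm\widehat{cv}\cdot\hat s(x),\qquad \widehat{cv}=\max\Big\{z,\ \inf_{\theta\in\Theta}cv(\theta)\Big\}.\tag{5.1}$$
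Any data-dependent choice of $\theta$ gives a band at least as wide, so exact minimization is unnecessary. At a single point, $\widehat{cv}=z$. With $K=2$ and $b=0$, the interval is then $\hat\tau\pm z(\hat\sigma_1+\hat\sigma_2+\hat\sigma_{12})$.

**Theorem 5.1 (Spillover-Robust Sieve Score Bootstrap):** Suppose that Assumptions 2.1, 4.1 and 4.2 hold.

(a) The band (5.1) satisfies
$$\liminf_{n\to\infty}\mathbb P\big\{|\hat\tau(x)-\tau_n(x)|\le\widehat{cv}\cdot\hat s(x)\text{ for all }x\in\mathcal X\big\}\ge1-\alpha.$$

(b) Suppose also that the score vectors of unlinked units are uncorrelated, and that $\sum_{|e|\text{ odd}}\sigma_e\ge\kappa s$ on $\mathcal X_n$ for a fixed $\kappa>0$. Then the same conclusion holds with $\hat s$ replaced throughout by $(\sum_{|e|\text{ odd}}\hat\sigma_e^2)^{1/2}$, and $\widehat{cv}$ replaced by $cv(\theta)$ for $\theta_e=1\{|e|\text{ odd}\}$.

**Discussion 5.1:** For $K=2$, part (b) is the bootstrap of Liu et al. (2024). Its correlation condition holds in Example II if $Y_v=\tau_vD_v+y_v$, where $y_v$ is local and does not depend on $D_v$. Indeed, $\psi_v-\tau_v$ then has mean zero given all shocks except $D_v$, and unlinked scores do not depend on $D_v$. The existing bootstrap therefore tolerates arbitrary nonlinear spillovers in the baseline outcome. The correction (3.1) is needed when spillovers can change the effect itself.

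**Discussion 5.2:** With bounded signals, the floor $b(x)=L^{13}\ell_\infty(\bar x)$ makes Assumption 4.1 automatic, by Lemma 4.1. Part (a) then also covers non-Gaussian cases such as Discussion 4.1. In that example the floor costs a power of $\log n$ in width.

## 6 Optimality of the Bands

Without spillovers, (5.1) is wider than the conventional band. One might hope to detect their absence and shorten it. This is impossible.

Consider a full array with $n_0=N_1\cdots N_K$ cells and $\underline N=\min_kN_k\ge2$. Each cell contains one unit for each value of $X\in[d]$, where $d$ is fixed. The basis is saturated and $\mathcal X_n=\mathcal X=[d]$. Let $\pi_0=1/2$ and $\mu_0=0$ be known, and let $b=0$. Set $Y_v=(2D_v-1)\psi_v/2$, where $\psi$ is independent of the treatments. The signal is then $\psi_v$. We arrange the signals in an $n_0\times d$ matrix.

Fix a nonsingular correlation matrix $\Omega$. Let $P_\tau$, $\tau\in\mathbb R^d$, be the Gaussian random effects model
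$$\psi_{\mathbf i}=\tau+\sum_{e\in\mathcal E}\varsigma_eU^e_{(i_k:\,k\in e)},$$
where the effects are iid $\mathcal N(0,\Omega)$ and the scalars $\varsigma_e$ are not all zero. This model has no spillovers.

For $e\subseteq[K]$, let $\Pi_e$ demean along the indices in $e$ and average along the others. These are mutually orthogonal projections. Let $\zeta$ have iid $\mathcal N(0,\Omega)$ rows. Comparing covariances shows that, under $P_\tau$,
$$\psi\overset d=\mathbf 1\tau'+\sum_{e\subseteq[K]}\lambda_e\Pi_e\zeta,\qquad \lambda_e=\Big(\sum_{e'\in\mathcal E:\,e'\supseteq e}\varsigma_{e'}^2\prod_{k\notin e'}N_k\Big)^{1/2}.$$
Put $\Lambda=\sum_{e\in\mathcal E}\lambda_e$, so that $\lambda_\emptyset\le\Lambda$. Define the *spillover twin* $P^*_\tau$ by
$$\psi=\mathbf 1\tau'+\Big(\Lambda\Pi_\emptyset+\sum_{e\in\mathcal E}(-1)^{|e|+1}\lambda_e\Pi_e\Big)\zeta.\tag{6.1}$$
Let $c_\Omega(\cdot)$ be the quantile function of $|\mathcal N(0,\Omega)|_\infty$.

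**Theorem 6.1 (Exact Price of Robustness):**

(a) Both $P_\tau$ and $P^*_\tau$ satisfy Assumption 2.1, with $\delta\le C\sqrt{L/\underline N}$.

(b) Suppose that a band has coverage at least $1-\alpha$ under every $P^*_\tau$. Suppose also that, under every $P_\tau$, its largest half-width is at most $\bar w$ with probability at least $1-\gamma$, where $\gamma<1-\alpha$. Then
$$\bar w\ge c_\Omega(1-\alpha-\gamma)\,\Lambda/\sqrt{n_0}.$$

(c) If $L^{25}/\underline N\to0$, the band (5.1) is asymptotically valid under both models. Under both, its largest half-width is at most
$$\{1+o_p(1)\}\,c_\Omega(1-\alpha)\,\Lambda/\sqrt{n_0}.$$

Part (b) is a finite-sample bound, and it holds separately at each configuration of variance components. Relative to a band that assumes no spillovers, the exact price is $\Lambda/\lambda_\emptyset$. It tends to $\sqrt K$ when the $K$ main effects dominate and contribute equally. It equals $2^K-1$ when $P_\tau$ is iid. In the two-way twin of the iid model, the residuals have exactly the law of iid residuals, yet the conventional 95% interval has asymptotic coverage of about 49%.

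## 7 Conclusion

Multiway cluster-robust inference can allow any spillovers within clusters, even though all observations may then be dependent. Gaussian approximation, consistent standard errors and cross-fitting survive under a spectral condition. The one change is to add the component standard errors, and that change cannot be made smaller.

The causal application concerns direct effects given the covariates, not the effect of treating everyone. The powers of $L$ have not been optimized, and finite-sample performance has not been studied here.

## Appendix A: Proofs

Let $\mathbb E_t=\mathbb E[\cdot\mid U_1,\dots,U_t]$, $\Delta_t=\mathbb E_t-\mathbb E_{t-1}$ and $\boldsymbol\Delta H=(\Delta_1H,\dots,\Delta_TH)$. If $H$ does not depend on $U_t$, then $\Delta_tH=0$ and $\boldsymbol\Delta H$ does not depend on $U_t$. We use three published inequalities.

First, let $H,\tilde H$ take values in Euclidean spaces, with $\|\Delta_tH\|\le\|\Delta_t\tilde H\|$ for all $t$. Burkholder (1988) gives $\|H-\mathbb EH\|_q\le(q-1)\|\tilde H-\mathbb E\tilde H\|_q$ for $q\ge2$. The martingale differences of $\boldsymbol\Delta H$ have the same norms as those of $H$. Hence
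$$\|H-\mathbb EH\|_q+\|\boldsymbol\Delta H\|_q\le4q\|\tilde H\|_q.\tag{A.1}$$

Second, for a centered symmetric random matrix $A$, any signs and $q\ge2$,
$$\Big(\mathbb E\operatorname{tr}\Big|\sum_t\pm\Delta_tA\Big|^q\Big)^{1/q}\le Cq\,(\mathbb E\operatorname{tr}|A|^q)^{1/q}.$$
This is due to Pisier and Xu (1997), with the order of the constant from Randrianantoanina (2002). The average of $(\sum_t\pm\Delta_tA)^2$ over signs is $\sum_t(\Delta_tA)^2$. If $A$ has order at most $Jn$, Jensen's inequality and $(Jn)^{1/(2L)}\le C$ therefore give
$$\Big\|\sum_t(\Delta_tA)^2\Big\|_L^{1/2}\le CL\|A\|_{2L}.\tag{A.2}$$

Third, if a centered Gaussian vector $G\in\mathbb R^d$ has all variances at least $\sigma^2$, then $\mathbb P(G\le y+\epsilon)-\mathbb P(G\le y)\le C\epsilon\sqrt{1+\log d}/\sigma$. This is Nazarov's inequality; see Chernozhukov et al. (2017). For any centered Gaussian vector with $\log d\le L$, any $y>0$ and $0<\epsilon\le1/2$, it implies
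$$\mathbb P\{(1-\epsilon)y<|G|_\infty\le y\}\le C(\epsilon L+e^{-L}).\tag{A.3}$$
Indeed, the coordinates with standard deviation below $y/(4\sqrt L)$ all lie in $[-y/2,y/2]$, except with probability $2e^{-L}$. Nazarov's inequality applies to the others.

Define $a_t\in\mathbb R^{\mathcal C}$ as follows. For each $e$, put $(-1)^{|e|+1}$ at the element $\bigcap_{k\in e}c_k(t)$ of $\mathcal C_e$, if this set is nonempty. All other entries are zero. By inclusion–exclusion, $a_t'\iota_v=1\{v\in\mathcal N_t\}$, and $\|a_t\|^2\le J$. Since $\Delta_tf_v=0$ for $v\notin\mathcal N_t$,
$$\Delta_tF(x)=a_t'\Delta_tR(x),\qquad \Delta_tR(x)=\Delta_tA(x)\,a_t.\tag{A.4}$$

**Proof of Theorem 4.1:** The vector $a_t$ has at most one nonzero entry in each block $\mathcal C_e$. By (A.4) and Minkowski's inequality,
$$\Big\{\sum_t\mathbb E(\Delta_tF)^2\Big\}^{1/2}\le\sum_e\Big\{\sum_t\sum_{c\in\mathcal C_e}\mathbb E(\Delta_tR_c)^2\Big\}^{1/2}=\sum_e\Big\{\sum_{c\in\mathcal C_e}\operatorname{Var}R_c\Big\}^{1/2}\le\sum_e\sigma_e.$$
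By Cauchy–Schwarz, $(\sum_e\sigma_e)^2\le\sum_e\theta_e\sigma_e^2$. Linear combinations of the scores over $x$ are local. Applying both bounds to them gives the matrix inequality. ∎

**Lemma A.1:** Let $(g_v)$ and $(\tilde g_v)$ be square-integrable local families of vectors of the same dimension. For a constant $g_0$, put $S=g_0+\sum_vg_v$ and $B=\sum_vg_v\iota_v'$. Define $\tilde S,\tilde B$ likewise. Then
$$\|S'\tilde S-\mathbb ES'\tilde S\|_L+\|\boldsymbol\Delta(S'\tilde S)\|_L\le CL\Big\{\|B\|_{2L}\big(\|\tilde S\|_{2L}+\big\|\|\tilde B\|_F\big\|_{2L}\big)+\|\tilde B\|_{2L}\|S\|_{2L}\Big\}.$$

**Proof of Lemma A.1:** The vector $S-Ba_t=g_0+\sum_{v\notin\mathcal N_t}g_v$ does not depend on $U_t$. Neither does $(S-Ba_t)'(\tilde S-\tilde Ba_t)$. Therefore
$$\Delta_t(S'\tilde S)=a_t'\Delta_t(B'\tilde S)+a_t'\Delta_t(\tilde B'S)-a_t'\Delta_t(B'\tilde B)a_t.$$
Thus $|\Delta_t(S'\tilde S)|\le C\|\Delta_t\Psi\|$, where $\Psi=(B'\tilde S,\tilde B'S,\operatorname{vec}B'\tilde B)$ is the same vector for every $t$. Apply (A.1), the bound $\|B'\tilde B\|_F\le\|B\|\|\tilde B\|_F$, and Hölder's inequality. ∎

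**Proof of Theorem 4.3:** Rescale so that $s(x)=1$ for all $x$. Let $\varrho=\max_x\|R(x)\|_{2L}$. It is finite because $R_c-\mathbb ER_c=A_{cc}$.

The nonempty sets $c\cap c'$, with $c\in\mathcal C_e$ and $c'\in\mathcal C_{e'}$, list $\mathcal C_{e\cup e'}$ exactly once. Hence $\|A\|_F\le J\|R-\mathbb ER\|$.

Apply Lemma A.1 with $g_v$ and $g_0$ equal to the $\mathcal C_e$-blocks of $\{f_v(x)-\mathbb Ef_v(x)\}\iota_v$ and $\mathbb ER(x)$. Use $x'$ for the second family. Then $S$ is a block of $R(x)$, and $B$ consists of rows of $A(x)$. This gives
$$\Big\|\sum_{c\in\mathcal C_e}R_c(x)R_c(x')-\Sigma_e(x,x')\Big\|_L\le CL\delta\varrho.\tag{A.5}$$
Take $x'=x$ and sum over $e$ to get $\varrho^2\le1+CL\delta\varrho$. Since $L\delta\le1$,
$$\max_x\|R(x)\|_{2L}\le C.\tag{A.6}$$
Finally, $\mathbb P(|H|>e^a\|H\|_L)\le e^{-aL}$ for every $H$. Apply this to (A.5) with a large constant $a$, and take a union bound. ∎

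The next lemma is a martingale CLT. It combines Lindeberg interpolation with the soft maximum of Chernozhukov et al. (2013). Su and Sun (2026) study optimal rates for martingale CLTs over rectangles with unit variances. We prove directly the version needed here, which has no lower bound on variances.

**Lemma A.2:** Let $F\in\mathbb R^d$ be a centered function of the shocks, with covariance $\Sigma$. Put $G\sim\mathcal N(0,\Sigma)$ and $Q=\sum_t\Delta_tF\Delta_tF'$. Suppose that, for a fixed $C_0$ and all $j,k$,
$$\log(dT)\le C_0L,\qquad\|Q_{jj}\|_L\le C_0,\qquad\big\|\max_t|\Delta_tF_j|\big\|_L\le\rho,\qquad\|\boldsymbol\Delta Q_{jk}\|_L\le\rho.$$
Then, for $y\in\mathbb R^d$ and $\epsilon\in(0,1]$,
$$\mathbb P(F\le y)\le\mathbb P(G\le y+\epsilon)+C(L^6\rho/\epsilon^3+e^{-L}),$$
and likewise with $F$ and $G$ exchanged. Moreover, for any $G\sim\mathcal N(0,\Sigma)$ and $\tilde G\sim\mathcal N(0,\tilde\Sigma)$ with $\log d\le C_0L$,
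$$\mathbb P(\tilde G\le y)\le\mathbb P(G\le y+\epsilon)+C(L^2|\Sigma-\tilde\Sigma|_\infty/\epsilon^2+e^{-L}).\tag{A.7}$$

**Proof of Lemma A.2:** *Step 1: smoothing.* Put $\beta=2(C_0+1)L/\epsilon$. For $m\in\mathbb R^d$, let $\phi_0(m),\dots,\phi_d(m)$ sum to one and be proportional to $1$ and to $\exp\{\beta(m_j-y_j-\epsilon/2)\}$, $j\in[d]$. Then
$$1\{m\le y\}-e^{-L}\le\phi_0(m)\le1\{m\le y+\epsilon\}+e^{-L}.$$
It suffices to compare expectations of $\phi_0$.

For a word $\mathbf j\in\{0,\dots,d\}^r$, let $\phi_{\mathbf j}=\prod_{i\le r}\phi_{j_i}$. These functions sum to one over words of a given length. Give all vectors and tensors the value zero at index $0$. Then
$$\nabla\phi_{\mathbf j}\cdot h=\beta\sum_{k=0}^d\phi_{\mathbf jk}\sum_{i\le r}(h_{j_i}-h_k).$$
Each of the first four differentiations appends a letter and produces at most $2(r+3)\le8r$ signed entries. Thus, for a tensor $\mathsf T$ of order $l\le4$,
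$$|\nabla^l\phi_{\mathbf j}\cdot\mathsf T|\le(8\beta r)^l\sum_{|\mathbf k|=4}\phi_{\mathbf{jk}}\langle\mathsf T\rangle_{\mathbf{jk}}.\tag{A.8}$$
Here $\langle\mathsf T\rangle_{\mathbf{jk}}$ is an average of absolute entries of $\mathsf T$, with weights depending only on $l$ and the word $\mathbf{jk}$.

Let $u_{\mathbf j}(m,V)$ be the expectation of $\phi_{\mathbf j}$ under $\mathcal N(m,V)$. It also satisfies (A.8). Along a segment $(m+\vartheta h,V+\vartheta H)$ with positive semidefinite endpoints, differentiation in $\vartheta$ acts as $h\cdot\nabla+\frac12H\cdot\nabla^2$. For singular matrices this follows by adding a vanishing multiple of the identity. Consequently,
$$|\partial_\vartheta u_{\mathbf j}|\le(8\beta r|h|_\infty+32\beta^2r^2|H|_\infty)\,u_{\mathbf j}.\tag{A.9}$$
The word $\mathbf j=(0)$ and $h=0$ give (A.7).

*Step 2: one martingale step.* Let $h_t=\Delta_tF$, and let $V_t$ be the covariance of $F$ given $U_1,\dots,U_t$. Since $V_t=\mathbb E_tQ-\sum_{i\le t}h_ih_i'$,
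$$H_t:=V_t-V_{t-1}=\Delta_tQ-h_th_t'.$$
Write $u_{\mathbf j}(t)=u_{\mathbf j}(\mathbb E_tF,V_t)$. Then $u_0(0)=\mathbb E\phi_0(G)$ and $u_0(T)=\phi_0(F)$. Define
$$\operatorname{Rem}_{t,\mathbf j}=u_{\mathbf j}(t)-u_{\mathbf j}(t-1)-\nabla u_{\mathbf j}(t-1)\cdot h_t-\tfrac12\nabla^2u_{\mathbf j}(t-1)\cdot\Delta_tQ,$$
and $\mathcal D_r=\mathbb E\sum_t\sum_{|\mathbf j|=r}|\operatorname{Rem}_{t,\mathbf j}|$. The two derivative terms are martingale differences. Hence $|\mathbb E\phi_0(F)-\mathbb E\phi_0(G)|\le\mathcal D_1$.

Expand along the segment from time $t-1$ to time $t$. The terms $\frac12\nabla^2u\cdot H_t$ and $\frac12\nabla^2u\cdot h_th_t'$ combine to $\frac12\nabla^2u\cdot\Delta_tQ$. So $\operatorname{Rem}_{t,\mathbf j}$ is an integral, with bounded coefficients, of derivatives on the segment applied to the four tensors
$$h_t^{\otimes3},\qquad h_t\otimes H_t,\qquad h_t^{\otimes2}\otimes H_t,\qquad H_t^{\otimes2}.\tag{A.10}$$

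Suppose that $(\beta r)^3\rho\le1$. Let $\mathcal G_t$ be the event that, for all $j,k$,
$$\sum_{i\le t}h_{ij}^2\le C_1,\qquad\max_{i\le t}|h_{ij}|\le C_1\rho,\qquad\sum_{i\le t}(\Delta_iQ_{jk})^2\le C_1^2\rho^2.$$
These events are adapted and decreasing. By (A.8),
$$\sum_{\mathbf j}|\operatorname{Rem}_{t,\mathbf j}|\le2+C\beta r|h_t|_\infty+C\beta^2r^2|\Delta_tQ|_\infty,$$
and the right side has bounded second moment. The events $\mathcal G_t^c$ therefore contribute at most $CT\,\mathbb P(\mathcal G_T^c)^{1/2}$ to $\mathcal D_r$. By Markov's inequality and a union bound, this is at most $e^{-L}$ when $C_1$ is a large constant.

On $\mathcal G_t$, we have $|h_t|_\infty+|H_t|_\infty\le C\rho$. By (A.9), each $u_{\mathbf{jk}}$ varies by at most a constant factor on the segment. Also $\sum_{i\le t}H_{i,jk}^2\le C\rho^2$. By Cauchy–Schwarz, the absolute values of any fixed entry in (A.10), summed up to time $t$, are at most $C\rho$ for order three and $C\rho^2$ for order four. Hence (A.8) gives
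$$|\operatorname{Rem}_{t,\mathbf j}|1_{\mathcal G_t}\le C_2(\beta r)^3\rho\sum_{|\mathbf k|=4}u_{\mathbf{jk}}(t)\gamma_t(\mathbf{jk}).\tag{A.11}$$
Here $C_2\ge1$, the $\gamma_t\ge0$ are adapted, and $\sum_t\gamma_t(\mathbf{jk})\le1$ for every word.

*Step 3: recursion on word length.* Fix a word of length $r+4$, and let $\Gamma_t=\sum_{i\le t}\gamma_i$. Summation by parts gives
$$\sum_t\gamma_tu(t)=\Gamma_Tu(T)-\sum_t\Gamma_{t-1}\{u(t)-u(t-1)\}.$$
Take expectations and sum over words. The martingale terms vanish, so the result is at most $1+\mathcal D_{r+4}$. It is also at most $T$, since $\gamma_t\le1$. By (A.11),
$$\mathcal D_r\le C_2(\beta r)^3\rho\min\{1+\mathcal D_{r+4},T\}+e^{-L}.$$
Let $\bar r=4\lceil\log_2T\rceil+5\le CL$. We may assume $C_2(\beta\bar r)^3\rho\le1/2$, because otherwise the claimed error bound exceeds one. Then $\mathcal D_{\bar r}\le T$, and $\mathcal D_r\le1+\mathcal D_{r+4}/2$ for $r<\bar r$. Iteration gives $\mathcal D_5\le3$. Therefore $\mathcal D_1\le4C_2\beta^3\rho+e^{-L}$. ∎

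**Proof of Theorem 4.2:** Rescale so that $s(x)=1$. We may assume $L^9\delta\le1$.

The family $g_v=\boldsymbol\Delta f_v(x)\in\mathbb R^T$ is local. In Lemma A.1 it gives $S=\boldsymbol\Delta F(x)$, and $B$ has rows $\Delta_tR(x)'$. By (A.4), $\|S\|\le\sqrt J\|B\|_F$. By (A.1) and (A.6),
$$\|S\|_{2L}+\big\|\|B\|_F\big\|_{2L}\le CL.$$
The second identity in (A.4) gives
$$B'B=\sum_t\Delta_tA\,a_ta_t'\,\Delta_tA\preceq J\sum_t(\Delta_tA)^2.$$
Hence $\|B\|_{2L}\le CL\delta$ by (A.2). Using $x'$ for the second family, we have $S'\tilde S=Q_{xx'}$, and Lemma A.1 yields
$$\|Q_{xx'}-\Sigma(x,x')\|_L+\|\boldsymbol\Delta Q_{xx'}\|_L\le CL^3\delta.$$
Theorem 4.1 gives $\Sigma(x,x)\le1$, so $\|Q_{xx}\|_L\le C$. Also $\max_t|\Delta_tF(x)|\le\sqrt J\|B\|$.

Lemma A.2 now applies to $(F,-F)$ with $\rho=CL^3\delta$. This proves the first claim. For the second, take $\epsilon=L^2\delta^{1/4}$ and use Nazarov's inequality. ∎

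**Proof of Lemma 4.1:** For any vector $y$, $(y'\iota_v)^2\le J\sum_{c\ni v}y_c^2$. Thus, for scalars $\chi_v$,
$$\Big\|\sum_v\chi_v\iota_v\iota_v'\Big\|\le J\max_c\sum_{v\in c}|\chi_v|.\tag{A.12}$$
This bounds the contribution of $\tilde\zeta$. Since $(\iota_v\iota_v')^2=J\iota_v\iota_v'$, it also gives $\|\sum_vw_v^2(\iota_v\iota_v')^2\|\le J^2\max_c\sum_{v\in c}w_v^2=:\nu^2$. By the matrix Hoeffding inequality (Tropp, 2012),
$$\mathbb P\Big(\Big\|\sum_vw_v\zeta_v\iota_v\iota_v'\Big\|>\bar\zeta y\Big)\le2Jn\,e^{-y^2/(8\nu^2)}.$$
Integrating this tail completes the proof. ∎

**Proof of Lemma 4.2:** The signals are bounded, and the residuals are bounded by $C\bar\ell$. Replacing $x$ by $\bar x$ therefore changes $\hat\tau$, $\tau_n$ and $\hat R$ by at most $C\bar\ell\sum_v|w_v(x)-w_v(\bar x)|$. By (iv), it suffices to work on the grid.

Consider one fold and the treated part of the signal; the untreated part is symmetric. The estimation error is $I_v+II_v+III_v$, where
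$$I_v=\Big(1-\frac{D_v}{\pi_0}\Big)(\hat\mu-\mu_0),\quad II_v=D_v(Y_v-\mu_0)\Big(\frac1{\hat\pi}-\frac1{\pi_0}\Big),\quad III_v=-D_v(\hat\mu-\mu_0)\Big(\frac1{\hat\pi}-\frac1{\pi_0}\Big).$$
For each term we bound its $w$-weighted sum and its vector of weighted cluster sums.

For $I_v$, condition on all shocks except the treatments in the fold. These treatments do not reach the training sample, so $\hat\mu$ is fixed. When its error is at most $r_\mu$, the $I_v$ are independent, centered and bounded by $Cr_\mu$. By (A.1) with $\tilde H=\sqrt J(w_vI_v)_v$, both quantities have conditional $\|\cdot\|_L$ norm at most $CLr_\mu\|w(x)\|$.

For $II_v$, condition on the training treatments. This fixes $\hat\pi$ and leaves the law of the fold unchanged. When the error of $\hat\pi$ is at most $r_\pi$, the $II_v$ are local, centered by (iii), and bounded by $Cr_\pi$. Their cluster vector has norm at most $Cr_\pi\ell_2(x)$. By (A.4) and (A.1), their sum has conditional $\|\cdot\|_L$ norm at most $CLr_\pi\ell_2(x)$.

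For $III_v$, on the event in (ii), the sum is at most $Cr_\mu r_\pi\ell_1(x)$. The cluster vector has norm at most $Cr_\pi\ell_2(x)$.

By Markov's inequality, a union bound and (iv), all these quantities are $o_p(L^{-5})s(x)$, uniformly on the grid.

It remains to account for $\hat\tau(X_v)$ in the residuals. By (A.1), (A.4) and (A.6), $\|F(x)\|_L\le CLs(x)$. Hence $\sup_{\mathcal X}|\hat\tau-\tau_n|=O_p(L\bar s)$. Its contribution to $\|\hat R(x)-R(x)\|$ is $O_p(L\bar s)\ell_2(x)$, which is negligible by (iv). ∎

**Proof of Theorem 5.1:** Rescale so that $s(\bar x)=1$. Choose a nonrandom $r_n=o(L^{-5})$, with $r_n\ge L\delta$, that bounds the supremum in Assumption 4.2 with probability tending to one. Choose $\epsilon$ with $L\epsilon\to0$ so slowly that $(L^9\delta+L^2r_n)/\epsilon^3\to0$.

Put $\hat\Sigma_e(x,x')=\sum_{c\in\mathcal C_e}\hat R_c(x)\hat R_c(x')$. By Theorem 4.3, with probability tending to one,
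$$|\hat\Sigma_e-\Sigma_e|_\infty\le Cr_n,\qquad\sup_x|\hat s(x)-1|\le C\sqrt{r_n}\le\epsilon,\qquad\sup_x|\hat\tau(x)-\tau_n(x)-F(\bar x)|\le\epsilon.$$
Work on this event.

For (a), fix $\theta\in\Theta$ and put $y=\max\{z,cv(\theta)\}$. Define $\tilde\theta\in\Theta$ by $1/\tilde\theta_e=(1-\epsilon)/\theta_e+\epsilon/J$. Then $\tilde\theta_e\le\theta_e/(1-\epsilon)$ and $\tilde\theta_e\le J/\epsilon$.

Write $\Phi(V,y)=\mathbb P\{|\mathcal N(0,V)|_\infty\le y\}$. By Anderson's (1955) inequality, it is decreasing in $V$ for the order $\preceq$. Therefore
$$\begin{aligned}1-\alpha&\le\Phi\Big(\sum_e\theta_e\hat\Sigma_e,(1+\epsilon)y\Big)\le\Phi\Big(\sum_e\tilde\theta_e\hat\Sigma_e,(1+3\epsilon)y\Big)\\&\le\Phi\Big(\sum_e\tilde\theta_e\Sigma_e,(1+C\epsilon)y\Big)+\nu_n\le\Phi\big(\Sigma,(1+C\epsilon)y\big)+\nu_n.\end{aligned}$$
The third inequality uses (A.7) and $y\ge z$, with $\nu_n=C(L^2r_n/\epsilon^3+1/n)\to0$. The last uses Theorem 4.1.

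Let $y_n$ be the larger of $z$ and the $1-\alpha-\nu_n$ quantile of $|G|_\infty$. It is nonrandom. The bound above holds for every $\theta$, so $\widehat{cv}\ge y_n/(1+C\epsilon)$. The band therefore covers whenever $|F|_\infty\le(1-C\epsilon)y_n$. By Theorem 4.2 and (A.3), this has probability at least
$$\mathbb P(|G|_\infty\le y_n)-C(L\epsilon+L^9\delta/\epsilon^3+1/n)\ge1-\alpha-o(1).$$

For (b), only linked pairs contribute to $\Sigma$. By inclusion–exclusion,
$$\Sigma=\sum_e(-1)^{|e|+1}\sum_{c\in\mathcal C_e}\operatorname{Cov}(R_c)\preceq\sum_{|e|\text{ odd}}\Sigma_e.$$
The scale $(\sum_{|e|\text{ odd}}\sigma_e^2)^{1/2}$ lies between $\kappa s/\sqrt J$ and $s$. Rescaling by it changes only constants. Also $cv(\theta)\ge z$, because each studentized bootstrap coordinate has variance one. The proof of (a) applies with $\tilde\theta=\theta$. ∎

**Proof of Theorem 6.1:** (a) The random effects model is local. For two cells that differ in every index, the entry of $\Pi_e$ is $(-1)^{|e|}/n_0$. The corresponding entry of the matrix in (6.1) is $(\Lambda-\sum_{e\in\mathcal E}\lambda_e)/n_0=0$. Hence the twin is local, with the rows of $\zeta$ as shocks.

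Under either model, averaging over the indices outside $e$ retains the components $\Pi_{e'}$ with $e'\subseteq e$. The rank of $\Pi_{e'}$ is $\prod_{k\in e'}(N_k-1)$. Thus
$$n_0\Sigma_e=\Omega\sum_{e'\subseteq e}\lambda_{e'}^2\frac{\prod_{k\in e'}(N_k-1)}{\prod_{k\in e}N_k}=\{\lambda_e^2+O(\Lambda^2/\underline N)\}\,\Omega,\tag{A.13}$$
where $\lambda_\emptyset$ is replaced by $\Lambda$ for the twin. Keeping only the term $e'=e$ gives $s(x)\ge2^{-K/2}\Lambda/\sqrt{n_0}$.

Each column of $\psi$ has covariance $\preceq\Lambda^2I$. By Jensen's inequality, $\|A(x)\|_{2L}$ is at most its value for iid $\mathcal N(0,\Lambda^2)$ errors. The tail bound in the proof of Lemma 4.1, with $\bar\zeta=1$, also holds for standard Gaussian coefficients (Tropp, 2012). It gives $\|A(x)\|_{2L}\le C\Lambda\{L/(n_0\underline N)\}^{1/2}$. This proves (a).

(b) Under both models, the column means of $\psi$ are independent of the demeaned array and the treatments. The latter have the same law under both, and that law does not involve $\tau$. The means have covariance $\lambda_\emptyset^2\Omega/n_0$ under $P_\tau$ and $\Lambda^2\Omega/n_0$ under $P^*_\tau$.

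Hence $P^*_\tau$ is the mixture of $P_{\tau+y}$ over $y\sim\mathcal N(0,(\Lambda^2-\lambda_\emptyset^2)\Omega/n_0)$. The width bound therefore holds under $P^*_\tau$ as well. So, under every $P^*_\tau$, the midpoint of the band is within $\bar w$ of $\tau$ in all coordinates with probability at least $1-\alpha-\gamma$.

Give $\tau$ the prior $\mathcal N(0,a\Omega)$. The posterior is Gaussian with covariance $(1/a+n_0/\Lambda^2)^{-1}\Omega$. By Anderson's inequality,
$$1-\alpha-\gamma\le\Phi\big((1/a+n_0/\Lambda^2)^{-1}\Omega,\ \bar w\big).$$
Let $a\to\infty$.

(c) Assumption 4.1 follows from (a). We have $\hat\tau-\tau=F$ and $\|\hat R(x)-R(x)\|\le|F(x)|\sqrt{J/\underline N}$. So Assumption 4.2 holds, and Theorem 5.1 gives validity.

By Theorem 4.3 and (A.13),
$$n_0\hat\Sigma_e/\Lambda^2=(\lambda_e/\Lambda)^2\Omega+O_p(L^{3/2}\underline N^{-1/2}).$$
In particular, $\hat s(x)\sqrt{n_0}/\Lambda\to_p1$. Choose $\theta\in\Theta$ with $1/\theta_e$ proportional to $\lambda_e/\Lambda+\underline N^{-1/4}$. Then $n_0\sum_e\theta_e\hat\Sigma_e/\Lambda^2\to_p\Omega$, so $cv(\theta)\to_pc_\Omega(1-\alpha)\ge z$. Hence $\widehat{cv}\le c_\Omega(1-\alpha)+o_p(1)$. ∎
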